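\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\Zi}{\mathbb Z[i]}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gr\"ochenig and Lyubarskii that
certain complex lattices of density $>1$ are not sampling for the
Bargmann-Fock space in $\bC^2$. The dilates of a single quotient of
sigma functions violate the lower sampling inequality, and no result
from Gabor analysis or sampling theory is needed. A separate argument
gives a converse and decides the sampling property of every complex
lattice spanned by two unit vectors.
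\end{abstract}

\title[Non-Sampling Lattices in Fock Space]{A Quotient of Sigma
Functions and the Failure of Lattice Sampling in Two Complex Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note is about lattices in $\bC^2$ that have more than the critical
density and yet do not allow the stable sampling of entire functions.
Let $\cF^2_d$ be the Bargmann-Fock space, that is, the space of entire
functions on $\bC^d$ with
$$
\|F\|^2=\int_{\bC^d}|F(z)|^2e^{-\pi|z|^2}\,dz<\infty .
$$
A lattice $\Lambda\subseteq\bC^d$ (always of full real rank) is
\emph{sampling} if there are $A,B>0$ such that
\begin{equation}\label{eq:samp}
A\|F\|^2\le\sum_{\lambda\in\Lambda}|F(\lambda)|^2e^{-\pi|\lambda|^2}
\le B\|F\|^2\qquad\text{for all }F\in\cF^2_d .
\end{equation}
Under the Bargmann transform~\cite{Ba}, \eqref{eq:samp} becomes the
statement that the time-frequency shifts of $e^{-\pi|x|^2}$ along
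$\Lambda$ are a frame for $L^2(\bR^d)$. Every result below is therefore
also a result on Gaussian Gabor frames.

For $d=1$ a lattice is sampling precisely when its density exceeds
$1$~\cite{L,S,SW}. For $d>1$ the arithmetic of the lattice matters as
well, see \cite{G11,PR} and the later work \cite{LW,RUZ}. Write $\Zi$
for the Gaussian integers. Gr\"ochenig and
Lyubarskii~\cite[Thm.~4.1]{GL} proved that
\begin{equation}\label{eq:lat}
\Lambda=\begin{pmatrix}1&1/q\\0&\gamma\end{pmatrix}\Zi^2,
\qquad q\in\Zi,\quad |q|\ge2,\quad \gamma^2+|q|^{-2}=1,
\end{equation}
is never sampling, although its density is $\gamma^{-2}>1$.

Their proof, the only one we know in the literature, has two parts.
First they pass to an orthogonal sublattice, determine its cosets, and
multiply $\sigma(z_1)$ by $|q|^4-|q|^2$ Fock shifts of the Weierstrass
function $\sigma$ in the second variable. This yields a function of
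growth $e^{\pi|z|^2/2}$ that vanishes on $\Lambda$. Since this function
is not in $\cF^2_2$, they then appeal to the characterization of Gabor
frames without inequalities~\cite{G07}, which rests on a noncommutative
version of Wiener's lemma.

Our aim is a proof that needs neither part. Take, for instance, the
complexified hexagonal lattice, where $q=2$ and $\gamma=\sqrt3/2$. The
function
$$
F(z_1,z_2)=\sigma(z_1)\,\frac{\sigma(2z_2/\sqrt3)}{\sigma(z_2/\sqrt3)}
$$
is entire and vanishes on $\Lambda$, and $|F(z)|^2e^{-\pi|z|^2}$ is
\emph{periodic}. Periodicity alone implies the following:
\begin{center}
\emph{The functions $F(rz)$ violate \eqref{eq:samp} as $r\uparrow1$.}
\end{center}
The same formula with three sigma functions works for every $q$. Apart
from calculus, the proof uses only the zeros and the classical
transformation law of $\sigma$.

Several ingredients have a history. The idea of letting each variable
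annihilate one part of the lattice is that of \cite{GL}, and it occurs
earlier in the work of Pfander and Rashkov~\cite{PR}. Our quotient has
the same zeros as the product in \cite{GL}. Dilation is a standard way
to approximate in Fock spaces~\cite{Zb}, and perturbation arguments
underlie the strict density inequalities of \cite{S,GHOR}. What we add is
the closed form of the function and the observation that its
periodicity reduces the theorem to a direct estimate.

We also answer the question that ends \cite{GL}. If $1/q$ in
\eqref{eq:lat} is replaced by any $\beta$ with $0<|\beta|<1$, and
$\gamma^2+|\beta|^2=1$, then the lattice is sampling unless
$1/\beta\in\Zi$.

\medskip

Section~2 recalls the sigma function and contains the dilation
estimate. In Section~3 we prove the theorem of Gr\"ochenig and
Lyubarskii and its two corollaries. Section~4 treats the converse and is
not used in Sections~2 and~3.

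\section{Sigma Functions and Dilations}

\subsection{The sigma function of the square lattice}

The Weierstrass function
$$
\sigma(w)=w\prod_{\omega\in\Zi\setminus\{0\}}
\Big(1-\frac w\omega\Big)e^{w/\omega+w^2/(2\omega^2)}
$$
is entire, its zeros are the points of $\Zi$, and they are simple. We
need one classical fact (see, e.g., \cite[Lemma~1]{Z}):
\begin{equation}\label{eq:per}
s(w):=|\sigma(w)|^2e^{-\pi|w|^2}\quad\text{is $\Zi$-periodic.}
\end{equation}
Indeed, by \cite[Ch.~XX]{WW} we have
$\sigma(w+\omega)=-e^{\eta_\omega(w+\omega/2)}\sigma(w)$ for
$\omega=1,i$, with Legendre's relation $i\eta_1-\eta_i=2\pi i$. The
symmetry $\sigma(iw)=i\sigma(w)$ gives $\eta_i=-i\eta_1$. Hence
$\eta_\omega=\pi\bar\omega$, and \eqref{eq:per} follows.

\subsection{Dilation of a function with periodic weighted modulus}

\begin{lemma}\label{dil}
Let $F\not\equiv0$ be entire on $\bC^2$, and suppose that
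$U(z)=|F(z)|^2e^{-\pi|z|^2}$ is periodic with respect to some lattice.
If $F$ vanishes on a lattice $\Lambda$, then $\Lambda$ is not sampling.
\end{lemma}

\begin{proof}
For small $\eps>0$ put $r=\sqrt{1-\eps^2}$ and $F_\eps(z)=F(rz)$. Then
$$
|F_\eps(z)|^2e^{-\pi|z|^2}=U(rz)\,e^{-\pi|\eps z|^2}.
$$
The function $U$ is smooth and periodic, so it is bounded and has a
Lipschitz constant $L$. In particular $F_\eps\in\cF^2_2$. The ball
$|z|\le r/\eps$ contains at least a constant times $\eps^{-4}$ period
cells of $U$, and $U$ has the same positive integral over each of them.
Thus
\begin{equation}\label{eq:low}
\|F_\eps\|^2\ge e^{-\pi}\int_{|z|\le r/\eps}U(z)\,dz\ge c\,\eps^{-4}.
\end{equation}
For $\lambda\in\Lambda$ we have $U(\lambda)=0$, whence
$U(r\lambda)\le L(1-r)|\lambda|\le L\eps^2|\lambda|$. Since
$\eps\Lambda$ has $O(\eps^{-4})$ points in each unit cube,
\begin{equation}\label{eq:up}
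\sum_{\lambda\in\Lambda}|F_\eps(\lambda)|^2e^{-\pi|\lambda|^2}
\le L\eps\sum_{\lambda\in\Lambda}|\eps\lambda|\,e^{-\pi|\eps\lambda|^2}
\le C\eps^{-3}.
\end{equation}
The constants $c,C>0$ do not depend on $\eps$. So \eqref{eq:samp} would
imply $A\le C\eps/c$ for all small $\eps$, which is impossible.
\end{proof}

\section{Lattices That Are Not Sampling}

The case $p=1$, $|q|\ge2$ of the next statement is \cite[Thm.~4.1]{GL},
and the case of natural numbers $p,q$ is \cite[Cor.~4.3]{GL}.

\begin{tm}\label{main}
Let $p,q\in\Zi$ with $|q|>1$, and let $\gamma^2=1-|q|^{-2}$. Then
$$
\Lambda=\begin{pmatrix}1&p/q\\0&\gamma\end{pmatrix}\Zi^2
$$
is not sampling for $\cF^2_2$.
\end{tm}

\begin{proof}
Define $F$ by
\begin{equation}\label{eq:F}
F(z_1,\gamma w)=\sigma(z_1)\,\frac{\sigma(w)}{\sigma(w/q)} .
\end{equation}
The zeros of the denominator are simple and lie in $q\Zi\subseteq\Zi$,
so $F$ is entire. Clearly $F\not\equiv0$.

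Consider a point $(m+np/q,\gamma n)$ of $\Lambda$, with $m,n\in\Zi$. If
$q$ divides $n$, then $\sigma(m+np/q)=0$. If it does not, then
$\sigma(n)=0$ and $\sigma(n/q)\ne0$. Thus $F$ vanishes on $\Lambda$.

Finally, $|\gamma w|^2=|w|^2-|w/q|^2$. For $z=(z_1,\gamma w)$ with
$w\notin q\Zi$ this gives
$$
|F(z)|^2e^{-\pi|z|^2}=s(z_1)\,\frac{s(w)}{s(w/q)} .
$$
By \eqref{eq:per} and continuity, the left side is periodic with respect
to $\Zi\times\gamma q\Zi$. Now apply Lemma~\ref{dil}.
\end{proof}

The stretched lattices of \cite[Cor.~4.2]{GL} are covered by the same
estimate.

\begin{cor}
If $\Lambda$ is as in Theorem~\ref{main} and
$D=\mathrm{diag}(d_1,d_2)$ with $d_1,d_2\ge1$, then $D\Lambda$ is not
sampling.
\end{cor}

\begin{proof}
With $F$ from \eqref{eq:F} and $U,L,\eps,r$ as in Lemma~\ref{dil}, put
$G(z)=F(rD^{-1}z)$ and $E=(D^2-r^2I)^{1/2}$. Then
$$
|G(Dz)|^2e^{-\pi|Dz|^2}=U(rz)\,e^{-\pi|Ez|^2},
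$$
and the diagonal entries of $E$ lie in $[\eps,\max d_j]$. Counting the
period cells in $|Ez|\le R$, for a fixed large $R$, gives
$\|G\|^2\ge c(\det E)^{-2}$. Moreover $U(r\lambda)\le L\eps|E\lambda|$
on $\Lambda$, and $E\Lambda$ has $O((\det E)^{-2})$ points in each unit
cube. As in \eqref{eq:up}, the sampling sum of $G$ over $D\Lambda$ is at
most $C\eps(\det E)^{-2}$. Let $\eps\to0$.
\end{proof}

\section{A Converse for Lattices Spanned by Unit Vectors}

The quotient \eqref{eq:F} is entire only because $q$ is a Gaussian
integer. We now show that this restriction is inherent in the problem.
For this positive result we do use Gabor analysis, in the form of the
following criterion. It is the Bargmann transform of a part of
\cite[Thm.~3.1]{G07}.

\begin{prop}\label{crit}
Let $\Lambda\subseteq\bC^d$ be a lattice. Assume that every entire
function $F$ with $\sup_z|F(z)|e^{-\pi|z|^2/2}<\infty$ and
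$F|_\Lambda=0$ is identically zero. Then $\Lambda$ is sampling.
\end{prop}

We also need three standard consequences of \eqref{eq:per} and
$\sigma'(0)=1$. The first two are
\begin{equation}\label{eq:sig}
|\sigma(w)|\ge c_0\dist(w,\Zi)\,e^{\pi|w|^2/2},\qquad
|\sigma'(m)|=e^{\pi|m|^2/2}\quad(m\in\Zi),
\end{equation}
for some $c_0>0$. Third, if $g$ is entire, then
\begin{equation}\label{eq:liou}
g|_{\Zi}=0,\quad |g(w)|\le Me^{\pi|w|^2/2}
\quad\Longrightarrow\quad g=a\sigma\ \text{ with }|a|\le 2M/c_0 .
\end{equation}
To see this, note that the entire function $g/\sigma$ is bounded by
$2M/c_0$ on the boundary of every unit square centered in $\Zi$, and use
the maximum principle and Liouville's theorem.

\begin{tm}\label{conv}
Let $0<|\beta|<1$ and $\gamma^2=1-|\beta|^2$. The lattice
$$
\Lambda=\begin{pmatrix}1&\beta\\0&\gamma\end{pmatrix}\Zi^2
$$
is sampling for $\cF^2_2$ if and only if $1/\beta\notin\Zi$.
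\end{tm}

\begin{proof}
The condition is necessary by Theorem~\ref{main}. Assume that
$1/\beta\notin\Zi$, and let $F$ be entire with
$|F(z)|\le Ce^{\pi|z|^2/2}$ and $F|_\Lambda=0$. By
Proposition~\ref{crit} it is enough to show that $F\equiv0$.

\textbf{Step 1.} The function $f(x,y)=F(x+y,\gamma y/\beta)$ vanishes on
$\Zi\times\beta\Zi$ and satisfies
\begin{equation}\label{eq:f}
|f(x,y)|\le C\exp\Big(\frac\pi2|x|^2+\frac\pi2|y/\beta|^2
+\pi\re(\bar xy)\Big).
\end{equation}
For $m\in\Zi$ and $\nu\in\beta\Zi$ we apply \eqref{eq:liou} to
$f(m,\beta w)e^{-\pi\bar m\beta w}$ and to $f(w,\nu)e^{-\pi\bar\nu w}$.
In view of \eqref{eq:sig}, there are \emph{bounded} sequences $(a_m)$
and $(b_\nu)$ such that
\begin{align*}
f(m,y)&=a_m\,\sigma'(m)\,e^{\pi\bar my}\,\sigma(y/\beta),\\
f(x,\nu)&=b_\nu\,\beta^{-1}\sigma'(\nu/\beta)\,e^{\pi\bar\nu x}\,\sigma(x).
\end{align*}

\textbf{Step 2.} Fix $t\in\bC$ outside the countable set
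$\Zi+\beta\Zi$, and consider
$$
h(x)=\frac{f(x,t-x)\,e^{-\pi\bar tx}}{\sigma(x)\,\sigma((t-x)/\beta)} .
$$
The poles of $h$ are at most simple and lie in the disjoint union
$P=\Zi\cup(t-\beta\Zi)$. By Step~1 the residues at $m$ and at $t-\nu$
are
$$
a_me^{-\pi|m|^2}e^{2\pi i\im(\bar mt)}\qquad\text{and}\qquad
-b_\nu e^{-\pi|t-\nu|^2}.
$$
From \eqref{eq:sig} and \eqref{eq:f} we obtain
$|h(x)|\le C'e^{-\pi|x|^2}\dist(x,P)^{-2}$. The disc $|x|\le k+2$
contains $O(k^2)$ points of $P$. Hence for each $k\ge1$ some circle
$|x|=R_k$ with $k\le R_k\le k+1$ has distance at least $ck^{-2}$ from
$P$, and on this circle $h=O(k^4e^{-\pi k^2})$. By the residue theorem
the residues add up to zero:
\begin{equation}\label{eq:res}
\sum_{m\in\Zi}a_me^{-\pi|m|^2}e^{2\pi i\im(\bar mt)}
=\sum_{\nu\in\beta\Zi}b_\nu e^{-\pi|t-\nu|^2}.
\end{equation}
Both sides are continuous in $t$, so \eqref{eq:res} holds for all
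$t\in\bC$.

\textbf{Step 3.} The left side of \eqref{eq:res} has period $1$. The
tempered measure $\mu=\sum_\nu b_\nu(\delta_\nu-\delta_{\nu+1})$
therefore satisfies $\mu*e^{-\pi|\cdot|^2}=0$, and the Fourier transform
shows that $\mu=0$. Since $1\notin\beta\Zi$, the sets $\beta\Zi$ and
$1+\beta\Zi$ are disjoint, so all $b_\nu$ are zero. The Fourier series
in \eqref{eq:res} now vanishes, and all $a_m$ are zero as well.

Consequently $h$ is entire. As it tends to zero on the circles
$|x|=R_k$, it vanishes identically. Thus $f(x,t-x)=0$ for all $x$ and a
dense set of $t$, and $F\equiv0$.
\end{proof}

For $\beta=1/q$ and the function \eqref{eq:F}, the identity
\eqref{eq:res} is the Poisson summation formula for the Gaussian on
$\Zi$. The remaining value $\beta=0$ gives $\Zi^2$, which is not
sampling by Lemma~\ref{dil} applied to $\sigma(z_1)\sigma(z_2)$. Up to a
unitary map, this accounts for all complex lattices in $\bC^2$ that are
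spanned by two unit vectors.

Our arguments do not classify the lattices with
$|\beta|^2+\gamma^2>1$. For $\beta=2/5$, an example singled out
in~\cite{GL}, Theorem~\ref{conv} gives sampling at $\gamma=\sqrt{21}/5$
and Theorem~\ref{main} gives failure at $\gamma=\sqrt{24}/5$. We have
not located the transition between these two values.

\end{document}
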